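\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\sC}{\mathcal C}
\newcommand{\sE}{\mathcal E}
\newcommand{\sF}{\mathcal F}
\newcommand{\sG}{\mathcal G}
\newcommand{\sH}{\mathcal H}
\newcommand{\sI}{\mathcal I}
\newcommand{\sK}{\mathcal K}
\newcommand{\sM}{\mathcal M}
\newcommand{\sN}{\mathcal N}
\newcommand{\sO}{\mathcal O}
\newcommand{\sQ}{\mathcal Q}
\newcommand{\sU}{\mathcal U}
\newcommand{\sW}{\mathcal W}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{On the degree of higher order Gauss maps}
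\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Gauss map of order $k\geq2$ of a $k$-jet spanned linear system on a smooth complex projective variety $X$ is known to be finite, except for the $k$-th Veronese embedding. We show that, outside this case, it is \'etale over the normalization of its image. If the linear system is birational, then so is the Gauss map, unless $X$ is generically a $\PP^r$-bundle, $r\geq 2$, over a base that is not rationally connected. We show that this exception occurs for every $k\geq2$.
\end{abstract}
\maketitle

\section{Introduction}

The Gauss map of a smooth nonlinear complex variety $X\subset\PP^N$ is finite and birational onto its image \cite{Za93}. Replacing tangent spaces by osculating spaces of order $k$ gives the {\bf Gauss map of order $k$}, denoted $\gamma^k$. It is a morphism when the embedding is $k$-jet spanned, and one may ask whether the two properties persist.

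Di Rocco, Jabbusch and Lundman proved that finiteness does, except for the $k$-th Veronese embedding \cite[Theorem 3.6]{DJL}. They obtained birationality for toric embeddings \cite[Proposition 4.4]{DJL}. If $k$-jets are spanned only at the general point, then $\gamma^k$ can be generically finite without being birational. Surfaces whose second Gauss map is not birational were studied by Castellani \cite{Ca22} and by Franco and Ilardi \cite{FI01}, and fibers of positive dimension by De Poi and Ilardi \cite{DI15}.

We show that spanning $k$-jets at every point imposes much more than finiteness. The linear system need not be complete or very ample.

\begin{theorem}\label{etale}
Let $X$ be a smooth complex projective variety of dimension $n$, and let $V\subseteq H^0(X,L)$ be $k$-jet spanned, with $k\geq2$ and $(X,L)\neq(\PP^n,\sO(k))$. Then the normalization $Y$ of $\gamma^k(X)$ is smooth, and $X\to Y$ is finite and \'etale. In particular the degree of $\gamma^k$ divides $\chi(\sO_X)$, and $\gamma^k$ is birational if $X$ is rationally connected.
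\end{theorem}

\begin{theorem}\label{birational}
Assume moreover that $V$ defines an embedding or, more generally, a morphism birational onto its image. Then $\gamma^k$ is birational onto its image, unless a dense open subset of $X$ is a $\PP^r$-bundle, $2\leq r<n$, over a base whose smooth projective models are not rationally connected.
\end{theorem}

Thus birationality holds for all curves and surfaces, for all varieties that are not uniruled, and for all varieties of Picard number one. The exception in Theorem~\ref{birational} cannot be removed. For every $k\geq2$, Example~\ref{example} gives birational $k$-jet spanned systems on projective bundles over elliptic curves for which $\gamma^k$ has arbitrarily large degree.

The proofs rest on the observation, made in Section~\ref{operators}, that local deck transformations of $\gamma^k$ act on $V$ as differential operators. In Section~\ref{nonuniruled} we show that these operators have order zero if $X$ is not uniruled. In Section~\ref{uniruled} we study them along minimal rational curves. There we use the optimal bend-and-break theorem of Jovanovic, Lehmann and Riedl \cite{JLR}, and Araujo's method for recognizing projective bundles \cite{Ar06}. Section~\ref{final} contains the end of the proofs and the example.

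\subsection*{Future directions}
The morphisms in Example~\ref{example} are unramified and birational, but not injective. We do not know whether the exception in Theorem~\ref{birational} can occur for an embedding.

\subsection*{Conventions}
The ground field is $\CC$, and local arguments use the analytic topology. Projective bundles parametrize one-dimensional quotients, $S^j$ is the $j$-th symmetric power, and $\equiv$ denotes numerical equivalence when applied to divisors. The hypotheses of Theorem~\ref{etale} are in force throughout.

\section{Definitions and background}

\subsection{Osculating spaces.}
Let $J=J_k(L)$ be the bundle of $k$-jets of $L$. It is filtered with quotients $S^i\Omega_X\otimes L$, $0\leq i\leq k$, and $S^k\Omega_X\otimes L$ is a subbundle.

\begin{definition}
The system $V$ is {\bf $k$-jet spanned} if $j_k\colon V\otimes\sO_X\to J$ is surjective. We then write $\sK=\ker j_k$, and $\gamma^k(x)$ is the osculating space $\PP(J_x)\subseteq\PP(V)$.
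\end{definition}

The morphism $\phi\colon X\to\PP(V)$ is unramified, so $L$ is ample. Moreover $L$ has degree at least $k$ on every curve. Put
\[
H=kK_X+(n+1)L .
\]
The class $\det J$ is a positive multiple of $H$. The proof of \cite[Theorem 3.6]{DJL}, which uses only that $L$ is ample and $k$-jet spanned, shows that $H$ is ample. Hence the morphism $\pi\colon X\to Y$ induced by $\gamma^k$ is finite. We have $J=\pi^*\sE$, where $\sE$ is the pullback to $Y$ of the universal quotient bundle. In particular $H$ is numerically a pullback from $Y$, and
\begin{equation}\label{same}
\pi(x)=\pi(y)\quad\Longrightarrow\quad \sK_x=\sK_y .
\end{equation}
Pulling $V$ back to a connected finite \'etale cover of $X$ preserves our hypotheses and does not change $Y$.

\subsection{Jets along rational curves.}
For a vector bundle $\sG$ on $\PP^1$, let $\mu^+(\sG)$ and $\mu^-(\sG)$ be the largest and the smallest degree of a line bundle summand. Recall that $J_j(\sO_{\PP^r}(c))$ is a direct sum of copies of $\sO(c-j)$ if $c\geq j$ or $c<0$. For $0\leq c<j$ one has $J_j(\sO_{\PP^1}(c))\cong\sO^{c+1}\oplus\sO(-j-1)^{j-c}$. Therefore
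\begin{equation}\label{jetbound}
\mu^+(J_j\sG)\leq\max\{0,\mu^+(\sG)-j\}.
\end{equation}

\begin{lemma}\label{ambient}
Let $\sG$ be a vector bundle on a smooth variety $Z$, and let $g\colon\PP^1\to Z$ satisfy $\mu^+(g^*\Omega_Z)\leq-1$. Then $\mu^+(g^*J_k\sG)\leq\max\{0,\mu^+(g^*\sG)-k\}$.
\end{lemma}

\begin{proof}
Pulling back jets to $\PP^1\times Z$ embeds $g^*J_k\sG$ in the restriction of $J_k(\mathrm{pr}_2^*\sG)$ to the graph of $g$. The order of vanishing along the graph filters this restriction, with quotients $J_{k-i}(S^ig^*\Omega_Z\otimes g^*\sG)$, $0\leq i\leq k$. Now apply \eqref{jetbound}.
\end{proof}

\subsection{Minimal rational curves.}\label{minimal}
We need bend-and-break with the constant $n+1$ in place of the constant $2n$ of Miyaoka and Mori.

\begin{theorem}[\cite{JLR}]\label{bend}
Let $C$ be an irreducible curve on a smooth projective $n$-fold $X$ with $K_X\cdot C<0$, and let $H$ be nef. Through every point of $C$ there is a rational curve of $H$-degree at most $(n+1)\,H\cdot C/(-K_X\cdot C)$.
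\end{theorem}

If $X$ is uniruled, we fix a covering component $\sH$ of the space of rational curves whose $H$-degree is as small as possible. A general member $f\colon\PP^1\to X$ is an immersion and avoids any given closed subset of codimension at least two. It satisfies
\[
f^*T_X\cong\sO(2)\oplus\sO(1)^p\oplus\sO^q,\qquad n=1+p+q,
\]
see \cite[II.3.7, IV.2.9]{Ko96}. We put $a=\deg f^*L\geq k$. For general $x$, the tangent directions of the members through $x$ form a projective variety $\sC_x$ of pure dimension $p$. The following facts are collected in \cite[\S2]{ADK} and \cite[\S4]{Ar06}.

\begin{theorem}\label{vmrt}
Let $x\in X$ be general.
\begin{enumerate}
\item The normalization of $\sC_x$ is smooth \cite{Ke02,HM04}. Consequently, a component of $\sC_x$ whose projective tangent spaces at smooth points have a common point is linear \cite[Lemmas 4.2, 4.3]{Ar06}.
\item If all components of $\sC_x$ are linear, they are pairwise disjoint \cite[Proposition 2.2]{Hw07}, \cite[Lemma 2.8]{ADK}.
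\item If $\sC_x$ is a linear space, a dense open subset of $X$ is a $\PP^{p+1}$-bundle $X^\circ\to B$ over a smooth base, and the members of $\sH$ meeting $X^\circ$ are lines in the fibers \cite{Ar06}, \cite[Theorem 2.6]{ADK}.
\end{enumerate}
\end{theorem}

\section{Differential operators attached to the Gauss map}\label{operators}

\begin{definition}
A {\bf local deck transformation} is a locally biholomorphic map $\iota$ from a connected open subset of $X$ to $X$ with $\pi\circ\iota=\pi$.
\end{definition}

By \eqref{same} there is an isomorphism $A_\iota\colon J_k(L)\to J_k(\iota^*L)$ sending $j_ks$ to $j_k(\iota^*s)$ for all $s\in V$. Composing with $J_k(\iota^*L)\to\iota^*L$ gives the unique differential operator $D_\iota\colon L\to\iota^*L$ of order at most $k$ such that
\[
D_\iota s=\iota^*s\qquad\text{for all }s\in V.
\]
Let $m$ be its order. Its symbol $\sigma_\iota$ is a section of $S^mT_X\otimes L^{-1}\otimes\iota^*L$. These data are algebraic on each of the finitely many dominant components of $X\times_YX$. So at a general point $x$ we have $\sigma_\iota(x)\neq0$ for all $\iota$ defined at $x$.

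Note that $m=0$ if and only if $\phi\circ\iota=\phi$. If this holds for all $\iota$, then $\phi$ factors through $\pi$, because $\pi$ is finite and $Y$ is normal. In that case $\pi$ is unramified, and hence \'etale, again by normality.

\begin{lemma}\label{reduction}
If $\pi$ is not ramified along a divisor, its Galois closure is \'etale over $X$.

If $\pi$ is not \'etale then, after replacing $X$ by a finite \'etale cover, there is a subvariety $S\subsetneq X$ which near its general point is the fixed locus of a local deck transformation $\iota$ of prime order. Moreover either
\begin{enumerate}
\item[(a)] $S$ is a divisor, or
\item[(b)] $\iota$ is an automorphism of $X$, and $\iota^*L\equiv L$.
\end{enumerate}
\end{lemma}

\begin{proof}
At a general point of a ramification divisor, $\pi$ has the form $(z,w)\mapsto(z,w^e)$ with $e\geq2$. This gives (a). If there is no such divisor, the Galois closure $Z\to Y$ is \'etale in codimension one, so $Z\to X$ is \'etale by purity. If the Galois group acts freely on $Z$, then $\pi$ is \'etale. Otherwise take an element $\iota$ of prime order with a fixed point, and a component $S$ of its fixed locus. Since $\iota$ preserves $K_Z$ and the class of $H$, it preserves the class of $L$.
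\end{proof}

In the situation of the lemma, trivialize $L$ and choose coordinates with $S=\{w=0\}$ and $\iota(z,w)=(z,\chi_1w_1,\dots,\chi_cw_c)$, where $\chi_i\neq1$. Put $\theta_\iota=\sum(\chi_i-1)w_i\,\partial/\partial w_i$. For $s\in V$, Taylor's formula of order $k$ computes $\iota^*s$ modulo $(w)^{k+1}$. Since the jets $j_ks$ generate $J$, the operator $D_\iota$ has order exactly $k$ and
\begin{equation}\label{taylor}
\sigma_\iota=\theta_\iota^k/k!\quad\text{modulo }(w)^{k+1}.
\end{equation}

\section{Varieties that are not uniruled}\label{nonuniruled}

\begin{proposition}\label{nonruled}
If $X$ is not uniruled, then $\phi$ factors through $\pi$.
\end{proposition}

\begin{proof}
Slopes are taken with respect to $H$. Every torsion-free quotient of $\Omega_X$ has pseudo-effective determinant \cite{CP11}, so $\mu_{\max}(T_X)\leq0$.

Suppose that $\pi$ is ramified along a divisor, and take $\iota$ as in Lemma~\ref{reduction}(a). Let $Z$ be the normalization of the component of $X\times_YX$ containing the graph of $\iota$. The projections $p_1,p_2\colon Z\to X$ are finite of the same degree, and $p_1^*H\equiv p_2^*H$. Hence $p_1^*L\otimes p_2^*L^{-1}$ has slope zero. The symbol is a map from this line bundle to $p_1^*S^kT_X$. By \eqref{taylor} it is nonzero and vanishes on a divisor. This contradicts $\mu_{\max}(p_1^*S^kT_X)\leq0$.

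By Lemma~\ref{reduction} we may therefore assume that $\pi$ is Galois. Let $\iota$ be in the Galois group, put $L'=\iota^*L\equiv L$, and suppose that $D_\iota$ has order $m\geq1$. The existence of $\sigma_\iota$ forces $\mu_{\max}(T_X)=0$. Let $\sF\subseteq T_X$ be the maximal subsheaf of slope zero. Then $\det\sF^*$ is pseudo-effective of slope zero, so $c_1(\sF)=0$. On a projective manifold that is not uniruled, a saturated subsheaf of $T_X$ with $c_1=0$ is a polystable direct summand; see \cite{LPT} and \cite[Lemma 2.1, Theorem 2.2]{PT13}. Thus $T_X=\sF\oplus\sF'$ with $\mu_{\max}(\sF')<0$, and $\sigma_\iota$ takes values in $S^m\sF$.

Put $j=k-m$. The composite of $A_\iota$ with $J_k(L')\to J_j(L')$ is the $j$-th prolongation of $D_\iota$, because the two maps agree on $V$. Its restriction to $S^k\sF^*\otimes L$ is the contraction with $\sigma_\iota$,
\[
S^k\sF^*\otimes L\to S^j\sF^*\otimes L' .
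\]
This is a generically surjective map of polystable bundles of the same slope, so it has a right inverse. Since $j<k$, it follows that the extension
\[
0\to S^{j+1}\Omega_X\otimes L'\to\ker\bigl(J_{j+1}(L')\to J_{j-1}(L')\bigr)\to S^j\Omega_X\otimes L'\to0
\]
splits over $S^j\sF^*\otimes L'$. Here $J_{-1}=0$.

Changing local coordinates and trivializations shows that the class of this extension is $P\mapsto\lambda P+\alpha(P)$. In this formula $\lambda\in H^1(\Omega_X)$ is a nonzero multiple of $c_1(L')$, and $\alpha\in H^1(\mathcal Hom(\Omega_X,S^2\Omega_X))$ is a multiple of the Atiyah class of $\Omega_X$, acting as a derivation. The component of the extension class in $\mathcal Hom(S^j\sF^*,S^{j+1}\sF^*)$ vanishes. Apply to it the natural map
\[
\mathcal Hom(S^j\sF^*,S^{j+1}\sF^*)\to\sF^*,\qquad \Phi\mapsto\bigl(v\mapsto\tr(\partial_v\circ\Phi)\bigr).
\]
The first term gives a positive multiple of the $\sF^*$-component of $\lambda$. The second gives a multiple of the $\sF^*$-component of $c_1(\sF)=0$, because up to scalars contraction is the only natural map $S^2\sF^*\otimes\sF\to\sF^*$. Hence $c_1(L')\in H^1(\sF'^*)$. As $\sF'$ has rank less than $n$, we get $c_1(L')^n=0$, which contradicts ampleness.
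\end{proof}

\section{Uniruled varieties}\label{uniruled}

In this section $X$ is uniruled, and we use the notation of \S\ref{minimal}.

\subsection{Curves with the same Gauss image.}
Let $f\colon\PP^1\to X$ be nonconstant. Let $\Gamma$ be a reduced union of one-dimensional components of $\PP^1\times_YX$, with projections $\rho\colon\Gamma\to\PP^1$ and $h\colon\Gamma\to X$. The {\bf normalized degree} of a component is the quotient $\deg h^*L/\deg\rho$ computed on that component. Put $\sG_\Gamma=\rho_*h^*L$. Then $\mu^+(\sG_\Gamma)$ is at most the largest normalized degree.

Restriction of sections gives $V\otimes\sO\to J_k(\sG_\Gamma)$. By \eqref{same} this map kills $f^*\sK$ where $\rho$ is \'etale, and hence everywhere. So it induces
\begin{equation}\label{factor}
f^*J\to J_k(\sG_\Gamma).
\end{equation}

\begin{lemma}\label{degree}
For general $f$ in $\sH$, every component of $\Gamma=\PP^1\times_YX$ has normalized degree at most $a$.
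\end{lemma}

\begin{proof}
The map $g=\pi\circ f$ takes values in the smooth locus of $Y$, over which $\pi$ is flat. Moreover $\pi$ is \'etale over the general point of $g(\PP^1)$. Thus $\Gamma$ is reduced and $\sG_\Gamma=g^*\pi_*L$. Suppose that the largest normalized degree is $a+k\delta$ with $\delta>0$, and that it is attained on $\Gamma_1$. Since $H$ comes from $Y$, on $\Gamma_1$ we have
\[
\frac{\deg h^*H}{\deg\rho}=\deg f^*H,\qquad -\frac{\deg h^*K_X}{\deg\rho}=p+2+(n+1)\delta .
\]
The rational curves of $H$-degree less than $\deg f^*H$ lie in a proper closed subset of $X$. As $f$ is general, this subset does not contain $h(\Gamma_1)$. Theorem~\ref{bend} therefore gives $p+2+(n+1)\delta\leq n+1$, that is, $(n+1)\delta\leq q$. In particular
\[
q>0\quad\text{and}\quad\delta<1 .
\]

Since $q>0$, the filtration of $J$ shows that $\mu^+(f^*J)=a$. Put $c=\mu^+(g^*\Omega_Y)$. On $\Gamma_1$ the differential of $\pi$ gives a nonzero map
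\[
\rho^*\sO(kc)\otimes h^*L\to h^*(S^k\Omega_X\otimes L)\subset h^*J=\rho^*f^*J .
\]
Hence $kc+a+k\delta\leq a$. As $c$ is an integer, $c\leq-1$.

By \eqref{same}, on the smooth locus of $Y$ the map $V\otimes\sO_Y\to J_k(\pi_*L)$ factors through $\sE$. The induced map is injective on fibers wherever $\pi$ is \'etale. So $f^*J=g^*\sE$ is a subsheaf of $g^*J_k(\pi_*L)$. Lemma~\ref{ambient} now gives $a\leq\max\{0,a+k\delta-k\}<a$, a contradiction.
\end{proof}

\subsection{The symbol and the minimal rational tangents.}
We regard $\sigma\in S^mT$ both as a polynomial on $T^*$ and as a constant coefficient operator $\sigma(\partial)$ on the vector space $T$.

\begin{lemma}\label{test}
Let $x\in X$ be general, let $\iota$ be a local deck transformation at $x$, and let $\sigma=\sigma_\iota(x)\in S^mT_xX$. Let $\widehat\sC\subseteq T_xX$ be the cone over a component $\sC$ of $\sC_x$. If a homogeneous rational function $G$ of degree $a+1$ vanishes on $\widehat\sC$, then so does $\sigma(\partial)G$.
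\end{lemma}

\begin{proof}
Take $f$ in $\sH$ with $f(0)=x$ such that $u=f'(0)$ is general in $\widehat\sC$. Since $x$ is general, $f$ is general in $\sH$. The immersion $f$ extends to a local biholomorphism from a manifold containing $\PP^1$ as a submanifold. Blow up the point $0$ of this manifold. Let $E$ be the exceptional divisor, and let $\widetilde C$ be the strict transform of $\PP^1$, with ideal $\sI$.

The normal bundle of $\widetilde C$ is $\sO^p\oplus\sO(-1)^q$. So the small deformations of $\widetilde C$ are unobstructed and sweep out a submanifold $\Sigma$ of dimension $p+1$. It meets $E$ transversally, in the germ of $\sC$ at $[u]$. The sheaf
\[
\sM=L(-(a+1)E)\otimes(\sI_\Sigma+\sI^{k+1})/\sI^{k+1}
\]
is filtered with quotients $\sO(-1)\otimes\ker\bigl(S^i(\sO^p\oplus\sO(1)^q)\to S^i(\sO^p)\bigr)$. These are sums of line bundles of nonnegative degree, so $H^1(\sM(-E))=0$. The function $G$ is a local section of $\sO_E(a+1)$ vanishing on $\sC$. Hence its $k$-jet at $[u]$ extends to a section $s\in H^0(\sM)$.

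Choose coordinates $(t,w)$ at $x$ in which $f(t)=(t,0)$. Near $x$, the section $s$ is represented by
\[
\sum_{|\alpha|\leq k}c_\alpha(t)\,t^{a+1-|\alpha|}w^\alpha ,
\]
with $c_\alpha$ holomorphic. This function is holomorphic and vanishes at $x$ to order at least $a+1$. Its part of degree $a+1$ agrees with $G$ modulo $(w)^{k+1}$. Thus $j_ks$ is a global section of $f^*J$ vanishing at $0$ to order at least $a-k+1$, and it defines a map $\sO(a-k+1)\to f^*J$.

For $\Gamma=\PP^1\times_YX$, Lemma~\ref{degree} and \eqref{jetbound} give $\mu^+(J_k\sG_\Gamma)\leq a-k$. So \eqref{factor} kills $j_ks$. On the branch $(t,\iota f(t))$ of $\Gamma$ this says
\[
0=(D_\iota s)(t,0)=t^{a+1-m}(\sigma(\partial)G)(u)+O(t^{a+2-m}).\qedhere
\]
\end{proof}

\begin{lemma}\label{cone}
Let $\widehat\sC\subseteq T$ be the cone over an irreducible projective variety, let $\sigma\in S^mT$, and let $d>m\geq1$. Assume that $\sigma(\partial)G$ vanishes on $\widehat\sC$ for every homogeneous rational function $G$ of degree $d$ vanishing on $\widehat\sC$. Then $\sigma\in S^m(T_u\widehat\sC)$ for every smooth point $u$.
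\end{lemma}

\begin{proof}
We must show that $\partial_\xi\sigma=0$ for every conormal vector $\xi\in T^*$. If $\widehat\sC$ is a hyperplane $\{\xi=0\}$, take $G=\xi\eta^{d-1}$ with $\eta\in T^*$. On the hyperplane, $\sigma(\partial)G$ is a nonzero constant times $(\partial_\xi\sigma)(\eta)\,\eta^{d-m}$, and the claim follows.

Next let $\widehat\sC=\{Q=0\}$ be a hypersurface of degree $e\geq2$. Choose linear coordinates $(z,w)$ such that $Q=Q(w_1,\dots,w_r)$ and its $r$ partial derivatives are linearly independent. Irreducibility gives $r\geq3$. Write $\sigma(\partial)=\sum\partial_z^\alpha\sigma_\alpha(\partial_w)$. Testing with $z^\alpha G(w)$ and setting $z=0$ shows that $\sigma_\alpha$ satisfies the hypothesis on $\CC^r$, with $d$ and $m$ both lowered by $|\alpha|$. So it suffices to assume that there are no variables $z$, and to prove that $\sigma=0$.

Suppose $\sigma\neq0$. For general $\eta\in T^*$, the gradient $v\in T$ of $\sigma$ at $\eta$ is nonzero and $\{Q=\eta=0\}$ is reduced. Take $G=Q\eta^{m-1}\ell^{d-e-m+1}$, with $\ell$ a general linear form. On $\{Q=\eta=0\}$ we obtain
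\[
0=\sigma(\partial)G=(m-1)!\,\ell^{d-e-m+1}\,\partial_vQ .
\]
Hence $\eta$ divides the nonzero polar $\partial_vQ$. The polars form a linear system of dimension $r-1$ without fixed component, and each has finitely many linear factors. So the general polar contains a hyperplane, and these hyperplanes move in a family of dimension $r-1\geq2$. The system is therefore not composed with a pencil. By Bertini's theorem its general member is reduced and irreducible, so $e=2$.

We may now take $Q=\sum w_i^2$ and identify $T$ with $T^*$. Let $\Delta$ be the Laplacian and put $j=d-m\geq1$. For isotropic $u$, the hypothesis implies that $\sigma u^j$ is apolar to all forms of degree $d$ divisible by $Q$. This means $\Delta(\sigma u^j)=0$, that is,
\[
u\,\Delta\sigma+2j\,\partial_u\sigma=0 .
\]
The identity is linear in $u$, so it holds for all $u$. Take for $u$ the $i$-th basis vector, apply $\partial_i$ and sum over $i$. This gives $(r+m-2+2j)\Delta\sigma=0$. Thus $\Delta\sigma=0$, and then $\partial_u\sigma=0$ for all $u$, a contradiction.

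Finally let $\widehat\sC\neq T$ be arbitrary, and let $\Lambda\subseteq T^*$ be a general subspace of dimension $\dim\widehat\sC+1$. The image of $\widehat\sC$ in $\Lambda^*$ is a hypersurface, and $\sigma|_\Lambda$ satisfies the hypothesis for it. So $(\partial_\xi\sigma)|_\Lambda=0$ when $u$ is general and $\xi\in\Lambda$ is conormal at $u$. The variety of all triples $(u,[\xi],\Lambda)$ with $\xi\in\Lambda$ conormal at a smooth point $u$ is irreducible and dominates the pairs $(u,\Lambda)$. Hence the identity holds for all such triples. For fixed $(u,[\xi])$ the spaces $\Lambda$ cover $T^*$, so $\partial_\xi\sigma=0$.
\end{proof}

\begin{proposition}\label{bundle}
If $\phi$ does not factor through $\pi$, then there is a $\PP^{p+1}$-bundle $X^\circ\to B$ as in Theorem~\ref{vmrt}(3). On $X^\circ$, every symbol $\sigma_\iota$ takes values in $S^mT_{X^\circ/B}$.
\end{proposition}

\begin{proof}
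At a general point $x$ there is some $\iota$ with $m\geq1$. Take any such $\iota$. By Lemmas~\ref{test} and~\ref{cone}, for each component $\sC$ of $\sC_x$ we have $0\neq\sigma_\iota(x)\in S^m\bigl(\bigcap_uT_u\widehat\sC\bigr)$. By Theorem~\ref{vmrt}(1), $\sC$ is linear, and so $\sigma_\iota(x)\in S^m\widehat\sC$. It follows that the components have a common point. Now apply parts (2) and (3) of that theorem.
\end{proof}

Let $F$ be the fiber over $b\in B$. The order of vanishing along $F$ filters $J|_F$, with quotients
\begin{equation}\label{filtration}
S^i\Omega_{B,b}\otimes J_{k-i}(\sO_F(a))\cong\textstyle\bigoplus\sO_F(a-k+i),\qquad0\leq i\leq k .
\end{equation}
Put $\sQ=\ker(J|_F\to J_k(\sO_F(a)))$ and $U=\{s\in V: s|_F=0\}$.

Suppose that $a=k$. Then $\dim B>0$, since the Veronese embedding is excluded. Moreover $J_k(\sO_F(k))=H^0(\sO_F(k))\otimes\sO_F$, so there is an exact sequence
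\begin{equation}\label{U}
0\to\sK|_F\to U\otimes\sO_F\to\sQ\to0 .
\end{equation}
Fix $0\neq\beta\in T_bB$. Each $s\in U$ has a normal derivative $\partial_\beta s\in H^0(\sO_F(k))$. By \eqref{filtration} and \eqref{U}, the system $\partial_\beta U$ is $(k-1)$-jet spanned on $F$.

\subsection{Absence of ramification.}

\begin{proposition}\label{ruled}
If $X$ is uniruled, then $\pi$ is \'etale.
\end{proposition}

\begin{proof}
Suppose not. Pass to an \'etale cover and take $S$ and $\iota$ as in Lemma~\ref{reduction}. By \eqref{taylor} the operator $D_\iota$ has order $k$, so Proposition~\ref{bundle} applies.

\emph{Step 1: $S$ dominates $B$.}
Let $\ord$ be the order of vanishing along $S$. Near a general point of $S$, write a nonzero $\psi\in\CC(B)$ as a quotient $\psi_1/\psi_2$ of holomorphic functions. Put $\nu=\ord\psi_1+\ord\psi_2$ and $\omega=\psi_2\,d\psi_1-\psi_1\,d\psi_2$. The coefficients of $\omega$ have order at least $\nu-1$, and $\sigma_\iota(\omega)=0$ by Proposition~\ref{bundle}. By \eqref{taylor},
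\[
k\ord\omega(\theta_\iota)\geq k+1+k(\nu-1),\qquad\text{so}\qquad\ord\omega(\theta_\iota)>\nu .
\]
The same holds for every nontrivial power of $\iota$. The sum of the corresponding vector fields is a nonzero multiple of $\theta=\sum w_i\,\partial/\partial w_i$, so $\ord\omega(\theta)>\nu$. By Euler's formula, $\omega(\theta)$ equals $(\ord\psi)\psi_1\psi_2$ up to terms of order greater than $\nu$. Hence $\ord\psi=0$.

The valuation $\ord$ is thus trivial on $\CC(B)$. Since $X^\circ\to B$ is proper, it has a center on the generic fiber. Its center on $X$ is $S$, so $S$ meets $X^\circ$ and dominates $B$.

\emph{Step 2: a connected curve.}
Choose a line $f\colon\PP^1\to F$ in a general fiber, not contained in $S$, with $x_0=f(0)\in S$. In case (a) of Lemma~\ref{reduction} we can take $f$ general in $\sH$, because $S\cap F$ is a divisor in $F$. Then $x_0$ lies in the open part of $S$ where $\iota$ exists. Let $\Gamma\subseteq\PP^1\times_YX$ be the union of the graph of $f$ and of the component containing the arc $(t,\iota f(t))$. The two components meet at $(0,x_0)$. Their normalized degrees are at most $a$, by Lemma~\ref{degree} in case (a) and because $\iota^*L\equiv L$ in case (b).

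It follows that a section of $h^*L\otimes\rho^*\sO(-a)$ vanishing at one point of $\Gamma$ vanishes identically. Hence $h^0(\sG_\Gamma(-a))\leq1$, and
\[
\sG_\Gamma=\sG_0\oplus\sG',\qquad \operatorname{rk}\sG_0\leq1,\qquad\mu^+(\sG_\Gamma)\leq a,\qquad\mu^+(\sG')<a .
\]
A base point free system contained in $H^0(\sG_0)$ defines a map on $\Gamma$ that is constant on the fibers of $\rho$. We will exhibit such a system which is the pullback under $h$ of a system defining an immersion at $x_0$. This forces $\iota f(t)=f(t)$ for small $t$. The line is then contained in $S$, which is the desired contradiction.

\emph{Step 3: the case $a>k$.}
By \eqref{filtration} and \eqref{jetbound} we have $\mu^-(f^*J)\geq a-k>\mu^+(J_k\sG')$. So the component $f^*J\to J_k\sG'$ of \eqref{factor} is zero. Thus $V$ restricts into $H^0(\sG_0)$, and $V$ is the required system.

\emph{Step 4: the case $a=k$.}
Now $\mu^-(f^*\sQ)\geq1$ and $\mu^+(J_k\sG_\Gamma)\leq0$. So \eqref{factor} kills $f^*\sQ$, and every $s\in U$ vanishes on $h(\Gamma)$. By \eqref{U}, the space $U$ generates the conormal bundle of $F$ twisted by $L$. Its common zero set therefore coincides with $F$ near $F$. Hence $h(\Gamma)\subseteq F$.

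Consider the map $U\otimes\sO\to J_{k-1}(\sG_\Gamma)$ given by $s\mapsto j_{k-1}(h^*\partial_\beta s)$. Let $s\in\sK_{f(t)}$. By \eqref{same}, $\partial_\beta s$ vanishes to order at least $k$ at every point of $h(\rho^{-1}(t))$. So by \eqref{U} the map factors through $f^*\sQ$. Since $\mu^+(J_{k-1}\sG')\leq0$, the system $\partial_\beta U$ restricts into $H^0(\sG_0)$. It defines an immersion of $F$, because it is $(k-1)$-jet spanned and $k\geq2$.
\end{proof}

\begin{lemma}\label{notone}
In Proposition~\ref{bundle} the fibers have dimension at least two.
\end{lemma}

\begin{proof}
Suppose that the general fiber is $F\cong\PP^1$. Since $\pi$ is \'etale, a local deck transformation $\iota$ at a point of $F$ extends to a neighborhood of $F$. As $\iota$ preserves $K_X$ and $J$, the bundle $\iota^*L$ has degree $a$ on the fibers. By \eqref{filtration}, the map $J|_F\to J_k(\iota^*L|_F)$ induced by $A_\iota$ kills $\sQ$. The same holds on nearby fibers, so $D=D_\iota$ differentiates only along the fibers.

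Identify $\iota^*L|_F$ with $\sO(a)$. Then $A_\iota$ induces an endomorphism of $J_k(\sO(a))=\sO(a-k)^{k+1}$, that is, a constant matrix. Let $\lambda$ be an eigenvalue, and put $R=(D-\lambda)(V|_F)\subseteq H^0(\sO(a))$. The $k$-jets of $R$ span a sheaf of rank at most $k$. By the Wronskian criterion, $\dim R\leq k$ and $R\otimes\sO\to J_{k-1}(\sO(a))$ is injective.

If $a>k$, then $R\otimes\sO$ is a quotient of $\sO(a-k)^{k+1}$, so $R=0$. If $a=k$, then $V|_F=H^0(\sO(k))$, and for $s\in U$ we have
\[
\partial_\beta(\iota^*s)-\lambda\,\partial_\beta s=(D-\lambda)\partial_\beta s\in R .
\]
This section has zero $(k-1)$-jet at $x$ when $s\in\sK_x$. By \eqref{U} we obtain a map $\sQ\to R\otimes\sO$, which vanishes since $\mu^-(\sQ)\geq1$. The system $\partial_\beta U$ generates $J_{k-1}(\sO(k))=\sO(1)^k$, so it has dimension greater than $k$ and equals $H^0(\sO(k))$. Again $R=0$.

In both cases $\phi\circ\iota=\phi$ on $F$. Hence $\phi$ factors through $\pi$, contrary to assumption.
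\end{proof}

\section{The degree of the Gauss map}\label{final}

\begin{proof}[Proof of Theorems~\ref{etale} and~\ref{birational}]
By Propositions~\ref{nonruled} and~\ref{ruled}, $\pi$ is \'etale. Hence $Y$ is smooth and $\chi(\sO_X)=\deg\pi\cdot\chi(\sO_Y)$. If $X$ is rationally connected, then $\chi(\sO_X)=1$ and so $\deg\pi=1$.

Now let $\phi$ be birational and $\deg\pi>1$. Then $\phi$ does not factor through $\pi$, so $X$ is uniruled by Proposition~\ref{nonruled}. Proposition~\ref{bundle} and Lemma~\ref{notone} give a $\PP^r$-bundle $X^\circ\to B$ with $r\geq2$. For a smooth projective model $\overline B$ of $B$ we have $\chi(\sO_{\overline B})=\chi(\sO_X)\neq1$. So $\overline B$ is not rationally connected, and in particular it is not a point.
\end{proof}

\begin{example}\label{example}
Fix $k,d\geq2$. We construct a birational $k$-jet spanned system whose Gauss map of order $k$ has degree divisible by $d$.

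Let $W^*$ have basis $x_i,y_i,z_i$ for $1\leq i\leq k+2$. Let $R^*\subset S^kW^*$ be spanned by the forms $x_i^k+y_i^k+z_i^k$, and let $S^kW\to R$ be the dual surjection. Every nonzero element of $R^*$ is a diagonal form in at least three variables, and hence has no linear factor.

Let $B$ be an elliptic curve, $A$ a line bundle of degree $2$ on $B$, and $M$ a line bundle of sufficiently large degree. Put
\[
\sW=(W\otimes\sO_B)\oplus A,\qquad X_0=\PP(\sW),\qquad L=\sO(k)\otimes M,\qquad\sU=S^k\sW\otimes M .
\]
Let $w\in H^0(X_0,\sO(1)\otimes A^{-1})$ correspond to the summand $A$. The bundle $J_k(M\otimes A)\otimes M^{-1}$ on $B$ is an iterated extension of $k+1$ copies of $A$. So it is globally generated, and $k+2$ general sections generate it. We obtain surjections
\[
\tau\colon\ \sU\to S^kW\otimes M\to R\otimes M\to J_k(M\otimes A).
\]
The last one has kernel $M\otimes A^{-k-1}$, so $\sN=\ker\tau$ is a sum of line bundles of large degree. Let $V_0\subset H^0(\sU)=H^0(X_0,L)$ consist of the sections $s$ such that $\tau(s)=j_k(g_s)$ for some $g_s\in H^0(M\otimes A)$. There is an exact sequence
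\[
0\to H^0(\sN)\to V_0\to H^0(M\otimes A)\to0 .
\]

We claim that $V_0$ is $k$-jet spanned. Let $x$ lie in the fiber $F$ over $b$. The sequence shows that $V_0$ surjects onto $\sU_b$, which is the quotient $i=0$ in \eqref{filtration}. Regard $x$ as a vector in $\sW_b^*$. The dual of $J_{k-1}(\sO_F(k))_x$ is then $x\cdot S^{k-1}\sW_b^*$. The annihilator of $\sN_b$ lies in $R^*$, so it meets this space trivially. Thus $\sN_b$ is $(k-1)$-jet spanned on $F$. For $1\leq i\leq k$, the sections of $\sN(-ib)$ therefore generate the $i$-th quotient in \eqref{filtration}. This proves the claim.

Let $\widetilde B\to B$ be a connected \'etale cover of degree $d$, and pull everything back to $X=X_0\times_B\widetilde B$. Choose a general $t\in H^0(\widetilde B,A^{k-1})$ and put
\[
V=\{\,s+t\,g_s\,w^k : s\in V_0\}\subset H^0(X,L).
\]
Let $N$ be the composite $J_k(L)\to\sU\xrightarrow{\tau}J_k(M\otimes A)\to J_k(L)$, where the two middle bundles are pulled back from $B$. The first map restricts jets to the fibers, and the last multiplies jets by $tw^k$. Since $\tau$ kills multiples of $w$, we have $N^2=0$. Moreover
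\[
j_k(s+t\,g_s\,w^k)=(1+N)\,j_k(s).
\]
As $1+N$ is invertible, $V$ is isomorphic to $V_0$, is $k$-jet spanned, and has the same kernels $\sK_x$. So its Gauss map of order $k$ factors through the cover $X\to X_0$ of degree $d$.

Finally, $V$ contains the sections of $\sN$ over $B$. Among them are all sections of $L$ on $X_0$ divisible by $w$, and these embed $X_0\setminus\{w=0\}$. The function field of $\phi(X)$ therefore contains $\CC(X_0)$. It then also contains $t/t_0$, for any nonzero $t_0\in H^0(B,A^{k-1})$. The bundle $A^{k-1}$ is very ample on $\widetilde B$, so $t/t_0$ separates the points of a general fiber of $\widetilde B\to B$. Hence $\phi$ is birational onto its image. It is not injective, since it identifies the $d$ sheets of $X\to X_0$ along $\{w=0\}$.
\end{example}

\end{document}
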